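\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\p{\partial}
\newcommand\vp{\varphi}
\newcommand\bvp{{\bar\varphi}}
\newcommand\ve{\varepsilon}
\newcommand\vk{\varkappa}
\newcommand\Imm{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\begin{document}

\title{\bf Normal forms and foliations\\ near pseudoholomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a normal form, to all orders and in terms of the Nijenhuis tensor,
for an almost complex structure along a pseudoholomorphic curve. We prove
that in dimension four every embedded pseudoholomorphic torus with zero
self-intersection is a leaf of a $C^r$ foliation of a neighborhood by
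pseudoholomorphic cylinders, for any finite $r$. No smallness or
nonresonance is assumed. We show that the statement is false for $r=\infty$.
This settles a question of Kruglikov, which originates in a problem of
Arnold.
\end{abstract}

\section*{Introduction}

Let $(M^{2n},J)$ be a smooth almost complex manifold. A surface in $M$ with
$J$-invariant tangent planes is a {\it pseudoholomorphic curve\/}
(PH-curve). We study the germ of $J$ along such a curve, mainly along a
torus in dimension four.

Arnold proved that a neighborhood of an elliptic curve with zero
self-intersection in a complex surface is equivalent to a neighborhood in the
normal bundle, if this bundle satisfies a nonresonance and a Diophantine
condition (\cite{A1}, \S27). Such a neighborhood is foliated by holomorphic
cylinders. Without these conditions there may be no holomorphic foliation
having the curve as a leaf (\cite{Mis}; see \cite{LTT,LTV} for torsion normal
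bundles). After Moser's work \cite{Mo} on PH-foliations, Arnold asked what
remains of this Floquet-type theory for nonintegrable $J$ (\cite{A2},
1993-25).

Kruglikov \cite{K1} showed that linearization fails, and found a normal form
for the 1-jet. If $n=2$ and the image of the Nijenhuis tensor $N_J$ is
transversal to the curve, then (\cite{K1}, theorem 13)
\begin{equation}\label{kr}
J=J_0+\tfrac12J_0N_J(\rho,\cdot)\ \bmod\mu^2.
\end{equation}
Here $J_0$ is integrable, $\rho$ is the normal radius vector and $\mu$ is
the ideal of the curve. In \cite{K2} he treated 1-jets along PH-submanifolds
of any dimension. At a point, normal forms of all orders are known
(\cite{K3,To}). Near a torus, \cite{K1} constructs long PH-cylinders which
fill a neighborhood but may intersect. It is asked there (\S3.1) whether a
true foliation by PH-cylinders exists when $J$ is a small perturbation of one
of Arnold's structures. In \cite{K2} such foliations are conjectured to be
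the right generalization of Arnold's theorem.

In section 1 we extend \eqref{kr} to all orders, in any dimension and without
transversality (theorem \ref{NF}). For a torus in $M^4$ with a nontorsion
normal bundle of degree zero this gives a complete system of formal
invariants.

Sections 2 and 3 lead to the main result (theorem \ref{main} and corollary
\ref{all}). {\it For every $J$ on $M^4$ and every finite $r$, each embedded
PH-torus with zero self-intersection is a leaf of a $C^r$ foliation of a
neighborhood by PH-cylinders.} Apart from one degenerate case, the monodromy
can be made linear, as in Arnold's theorem. If the cycle along which the
cylinders close up is prescribed, there is still a $C^2$ foliation.

In section 4 we prove that both smoothness statements are optimal. For a
prescribed cycle a $C^3$ foliation need not exist. Arbitrarily small
perturbations of Arnold's structures may have no $C^\infty$ foliation by
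cylinders along any cycle. So the answer to Kruglikov's question is yes in
every finite smoothness class, and no in $C^\infty$.

We do not use the KAM method suggested in \cite{K1,K2}. Instead of continuing
a given foliation, we grow a new one from Floquet solutions with a large
winding number. They contract very fast, and no small divisors arise. The
nonlinear step adapts the parameterization method for invariant manifolds
\cite{CFL}, and in the degenerate case the center manifold method for
elliptic equations on cylinders \cite{Mie}. The term $W/k$ in lemma
\ref{floq} is a version of the known appearance of the Willmore functional in
the multipliers of a periodic Dirac operator (see \cite{Ta}). The induction
in section 1 follows the classical scheme for formal neighborhoods
\cite{Gr}.

\section{Normal form along a pseudoholomorphic curve}

\subsection{Radial charts}

Let $C\subset(M^{2n},J)$ be a closed embedded PH-curve and $N=TM|_C/TC$. By a
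{\it chart\/} we mean an embedding of a neighborhood of the zero section of
$N$ into $M$ which is the identity on $C$, and whose differential along $C$
is complex linear and induces the identity of $N$.

Choose a holomorphic structure on $N$. Let $x^0=\vp$ and $x^j=z^j$
($1\le j<n$) be local holomorphic coordinates on the base and linear
coordinates on the fibers. In a chart, $T^{0,1}_J$ is spanned by the fields
$$
Z_j=\p_{\bar x^j}+A_j,\qquad A_j=\sum_lA_j^l\,\p_{x^l}.
$$
Thus $J$ is encoded by the form $A=\sum d\bar x^j\otimes A_j$, which vanishes
along $C$. The fiber components of $A_0$ have linear part
$\alpha z+\beta\bar z$. Every $\bar\p$-operator over a curve is integrable,
so we can absorb $\alpha$ into the holomorphic structure of $N$. The
resulting structure does not depend on the chart, by \eqref{law} below. We
fix it from now on.

A monomial in the Taylor series of a vector-valued form along $C$ has
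{\it weight\/} $q$ if it contains exactly $q$ factors $\bar z^j$ or
$d\bar z^j$. This does not depend on the coordinates. We write $A^{(q)}$ for
the part of weight $q$. Put $\bar\rho=\sum\bar z^j\p_{\bar z^j}$.

\begin{dfn}
A chart is {\it radial\/} if $A(\bar\rho)=0\bmod\mu^\infty$.
\end{dfn}

We use the convention $N_J(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]$. Let
${\cal N}$ be this tensor written in the frame of the chart:
${\cal N}(\p_{\bar x^j},\p_{\bar x^l})$ is the combination of the $\p_{x^p}$
congruent to $N_J(Z_j,Z_l)$ modulo $T^{0,1}_J$. Finally, put
$$
V_1=N^*\otimes TC,\qquad V_k=S^kN^*\otimes(TC\oplus N)\quad(k\ge2).
$$

\subsection{The normal form to all orders}

\begin{theorem}\label{NF}
{\rm(a)} Radial charts exist. In each of them
\begin{equation}\label{nf}
A=A^{(0)}-\sum_{q\ge1}\frac1{4q}\,{\cal N}(\bar\rho,\cdot)^{(q)}
\ \bmod\mu^\infty.
\end{equation}
For every $k$, the series $A^{(0)}$ agrees modulo $\mu^k$ with the form of an
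integrable structure $J_0$ near $C$.

{\rm(b)} If $H^1(C,V_k)=0$ for all $k\ge1$, there is a radial chart with
$A^{(0)}=0$. If also $H^0(C,V_k)=0$ for all $k\ge1$, its Taylor series is
unique.
\end{theorem}

\begin{proof}
Consider a change of chart $x'=x+\xi\bmod\mu^{k+1}$, where $\xi$ is
homogeneous of degree $k$ in $(z,\bar z)$, and is a section of $V_1$ if
$k=1$. Every such leading term is realized by the time-one flow of a vector
field. The new form is determined by
\begin{equation}\label{law}
\sum_l{A'}^p_l(x')\,Z_j(\bar x'^l)=Z_j(x'^p).
\end{equation}
Since $A$ and $A'$ vanish on $C$, this gives
\begin{equation}\label{law1}
A'(\bar\rho)=A(\bar\rho)+\bar\rho\,\xi\ \bmod\mu^{k+1},\qquad
A'_0=A_0\ \bmod\mu^k.
\end{equation}
Suppose that $\xi$ is holomorphic in $z$, i.e.\ a section of $V_k$. If
$k\ge2$, suppose also that $A^{(0)}$ has no linear terms. Then
\begin{equation}\label{law2}
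A'^{(0)}=A^{(0)}+\bar\p\xi\ \bmod\mu^{k+1}.
\end{equation}
Indeed, the other contributions to $A_0'$ in degree $k$ are the derivative of
$\xi$ along the linear part of $A_0$, and the derivatives of this linear part
along $\xi$ and $\bar\xi$. Each of their monomials of degree $k$ contains some
$\bar z^j$.

Now let $A(\bar\rho)=0\bmod\mu^k$; this holds for $k=2$. Every monomial of
$A(\bar\rho)$ contains some $\bar z^j$, and $\bar\rho$ multiplies it by its
degree in $\bar z$. So by \eqref{law1} we can remove the terms of degree $k$.
Induction and Borel's lemma give a radial chart.

Under the hypothesis of (b), we follow the step of degree $k$ by a change
with $\xi\in C^\infty(V_k)$ which removes the terms of degree $k$ in
$A^{(0)}$. This is possible by \eqref{law2}, and we begin with $k=1$. Since
$\bar\rho\,\xi=0$, the previous normalizations are preserved. If two
normalized charts first differ in degree $k$, then \eqref{law1} and
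\eqref{law2} show that the leading term $\xi$ lies in $H^0(C,V_k)$. This
proves (b).

To get \eqref{nf}, compute modulo $\mu^\infty$, so that
$\bar\rho\in T^{0,1}_J$. Put $\epsilon_0=0$ and $\epsilon_j=1$ for $j>0$.
Modulo $T^{0,1}_J$ we have
$$
-\tfrac14N_J(\bar\rho,Z_j)\equiv[\bar\rho,Z_j]
=-\epsilon_j\p_{\bar x^j}+\bar\rho A_j\equiv(\epsilon_j+\bar\rho)A_j.
$$
Hence $qA^{(q)}=-\frac14{\cal N}(\bar\rho,\cdot)^{(q)}$.

Finally, $A^{(0)}=d\bvp\otimes Y$, where $Y$ is a formal vector field
holomorphic in $z$. Expand $A^{(0)}$ in parts homogeneous under dilations of
the fibers. The partial sums $d\bvp\otimes Y_k$ are globally defined, and
$[\p_{\bar z^j},\p_\bvp+Y_k]=0$. So they define integrable structures.
\end{proof}

\begin{rk}
For $n=2$ only $q=1$ contributes to the sum modulo $\mu^2$. To this order
$J-J_0=-2iA+2iA^{(0)}$ on vectors of type $(0,1)$, and we recover \eqref{kr}
without transversality. We make no claim about convergence of the series.
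\end{rk}

\begin{cor}
Let $C\subset M^4$ be a PH-torus whose normal bundle has degree zero and is
not torsion. Then in a suitable chart
$$
T^{0,1}_J=\langle\,\p_{\bar z},\ \p_\bvp+\bar z\,(a\,\p_\vp+b\,\p_z)\,\rangle
\ \bmod\mu^\infty.
$$
The Taylor series of $a,b$ along $C$ are arbitrary. They determine $J$
formally, and are unique up to automorphisms of the pair $(C,N)$.
\end{cor}

\begin{proof}
Each $V_k$ is a sum of nontrivial line bundles of degree zero, so it has no
cohomology. For $n=2$ the radial condition means $A_1=0\bmod\mu^\infty$.
\end{proof}

\section{Linear Floquet theory on a torus}

\subsection{The equation of nearby curves}

From now on $\dim M=4$ and $T\subset M$ is an embedded PH-torus with
$T\cdot T=0$. Fix a primitive cycle $\gamma\in H_1(T;\Z)$. Write
$T=\C/\Lambda$ with
$$
\Lambda=2\pi\Z+\nu\Z,\qquad \gamma=2\pi,\qquad \tau=\Imm\nu>0,\qquad
\vp=s+it.
$$
Trivialize $N$ so that its holomorphic structure is $\p_\bvp-\alpha$ with a
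constant $\alpha$, and take any chart with coordinates
$(\vp,z)\in T\times\C$.

By the implicit function theorem, the nearly horizontal $J$-complex lines at
$(\vp,z)$ are the graphs of $\zeta\mapsto p\zeta+F(\vp,z,p)\bar\zeta$, where
$F$ is smooth and $F(\vp,0,p)=0$. So a $C^1$-small graph $z=u(\vp)$ is
pseudoholomorphic if and only if
\begin{equation}\label{eq}
Du=Q(\vp,u,u_\vp),\qquad Du:=u_\bvp-\alpha u-\beta(\vp)\bar u.
\end{equation}
Here $\beta$ and $Q$ are smooth and $\Lambda$-periodic, and
$Q=O(|z|^2+|p|^2)$. We extend $Q$ smoothly to all $(z,p)\in\C^2$.

The normal component of $N_J(\p_{\bar z},\p_\bvp)$ along $T$ is $-4\beta$.
Put $\vk=2\Imm\alpha$. Then $e^{2\pi i\vk}$ is the holonomy along $\gamma$ of
the flat unitary connection of $N$.

\begin{dfn}
The {\it order\/} $m(\gamma)\in\{1,2,\dots,\infty\}$ is $\infty$ if
$\beta\not\equiv0$. If $\beta\equiv0$, i.e.\ if the image of $N_J$ along $T$
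is tangent to $T$, it is the order of $\vk$ in $\R/\Z$.
\end{dfn}

\subsection{The operator $\bar\p$ on the cylinder}

Let $\Sigma=\C/2\pi\Z$. Denote by $\|u\|_{l,t}$ the H\"older $C^{l,1/2}$ norm
on the band $|\Imm\vp-t|\le1$. Define Banach spaces of functions on $\Sigma$
by the norms
$$
\|u\|_{X^l_\delta}=\sup_te^{\delta t}\|u\|_{l,t},\qquad
\|u\|_{Y^l_\delta}=\sup_te^{-\delta|t|}\|u\|_{l,t}.
$$

\begin{lem}\label{dbar}
{\rm(i)} $\p_\bvp:X^1_{1/2}\to X^0_{1/2}$ is an isomorphism.

{\rm(ii)} For $0<\delta<1$ the kernel of
$\p_\bvp:Y^{l+1}_\delta\to Y^l_\delta$ consists of the constants. There is a
bounded right inverse ${\cal T}$, independent of $l$ and $\delta$, with
$({\cal T}g)(0)=0$. Moreover
$\|d\,{\cal T}g\|_{Y^l_0}\le C_l\|g\|_{Y^l_0}$.
\end{lem}

\begin{proof}
The kernels are found by expanding in powers of $e^{i\vp}$. The right
inverses in (i) and (ii) are the integrals over $\psi\in\Sigma$ with the
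kernels
$$
\frac1{2\pi}\Bigl(\cot\frac{\vp-\psi}2+i\Bigr),\qquad
\frac1{2\pi}\Bigl(\cot\frac{\vp-\psi}2+\cot\frac\psi2\Bigr).
$$
Apart from integrable poles both are bounded. The first is
$O(e^{-(t-\Imm\psi)})$ for $\Imm\psi<t$. The second is $O(e^{-d})$, where $d$
is the distance from $\Imm\psi$ to the interval between $0$ and $t$. This
gives the weighted sup estimates, and interior Schauder estimates give the
rest. For the last claim note that ${\cal T}g(\vp)-{\cal T}g(\vp_0)$ is the
same integral with base point $\vp_0$. So it is at most $C\sup|g|$ when
$\vp$ stays within a fixed distance of $\vp_0$.
\end{proof}

\subsection{Floquet solutions with a large winding number}

For $k\in\Z$ put $E_k=e^{ik\vp-2i\alpha t}$. Then
$$
\p_\bvp E_k=\alpha E_k,\qquad |E_k|=e^{-(k-\vk)t},\qquad
E_k(\vp+\nu)=E_k(\nu)E_k(\vp).
$$
Let $W$ be the mean value of $|\beta|^2$ over $T$, and put
$\sigma_k=k-\vk+2W/k$.

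\begin{lem}\label{floq}
The following holds for all sufficiently large $k$.

{\rm(i)} $D:X^{l+1}_\delta\to X^l_\delta$ is an isomorphism for
$\delta=k-\vk+\frac12$ and all $l\ge0$.

{\rm(ii)} $D:E_kY^1_{3/4}\to E_kY^0_{3/4}$ is onto. Its kernel consists of
functions $\Phi_k(\cdot,w)$, $w\in\C=\R^2$, where $w\mapsto\Phi_k(\vp,w)$ is
a real linear isomorphism for every $\vp$.

{\rm(iii)} $\Phi_k(\vp+\nu,w)=\Phi_k(\vp,L_kw)$, where $L_k\in GL_2(\R)$ and
\begin{equation}\label{mult}
\|L_k^{\pm1}\|=\exp\bigl(\mp\tau\sigma_k+O(k^{-3/2})\bigr).
\end{equation}
\end{lem}

\begin{proof}
We have $\beta\bar E_k/E_k=be^{-2iks}$, where
$b=\beta e^{2i(\alpha+\bar\alpha)t}$ is bounded with all its derivatives.
Substitute
$$
u=E_kf,\qquad f=h+\tfrac ik\,be^{-2iks}\bar h.
$$
For large $k$ the map $h\mapsto f$ is an automorphism of all our spaces. A
direct calculation gives
$$
E_k^{-1}Du=h_\bvp+R_kh,\qquad
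R_kh=\tfrac ik\bigl(|\beta|^2h
+e^{-2iks}(b\,\overline{h_\vp}+b_\bvp\bar h)\bigr).
$$
The $C^{0,1/2}$ norm of $e^{-2iks}$ is $O(k^{1/2})$. So $R_k$ has norm
$O(k^{-1/2})$ as a map $X^1_{1/2}\to X^0_{1/2}$ and as a map
$Y^1_{3/4}\to Y^0_{3/4}$. Lemma \ref{dbar} now gives (i) for $l=0$, and
Schauder estimates give it for all $l$.

It also gives surjectivity in (ii), and shows that the kernel consists of the
solutions $h=(1+{\cal T}R_k)^{-1}w$, $w\in\C$. On the band $0\le t\le\tau$
they satisfy $h=w+O(k^{-1/2})|w|$ in $C^1$. Hence $f=w+O(k^{-1/2})|w|$ there,
and evaluation at a point of the band is an isomorphism of the kernel onto
$\C$. The kernel is invariant under the shift by $\nu$, so this holds at
every point.

Write $\langle\cdot\rangle_t$ for the mean over the circle $\Imm\vp=t$. The
mean of $e^{-2iks}$ times a fixed smooth function is $O(1/k)$. Therefore, on
the band,
$$
\tfrac i2\tfrac d{dt}\langle h\rangle_t=-\langle R_kh\rangle_t
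=-\tfrac ik\langle|\beta|^2\rangle_t\,w+O(k^{-3/2})|w|,
$$
and $\langle f\rangle_t=\langle h\rangle_t+O(k^{-3/2})|w|$. Integrating, we
get
$$
\langle f\rangle_\tau=(1-2\tau W/k)\langle f\rangle_0+O(k^{-3/2})|w|.
$$
Now take $\langle f\rangle_0$ as the parameter on the kernel. The shifted
solution has parameter $E_k(\nu)\langle f\rangle_\tau$. So
$L_k=E_k(\nu)\bigl(1-2\tau W/k+O(k^{-3/2})\bigr)$, which implies
\eqref{mult}.
\end{proof}

\section{Foliation of a torus neighborhood by cylinders}

\subsection{The existence theorem}

\begin{dfn}
A {\it foliation by $\gamma$-cylinders\/} is a foliation of a neighborhood of
$T$ by PH-curves which has $T$ as a leaf, and whose monodromy along $\gamma$
is the identity.
\end{dfn}

The leaves near $T$ are then graphs over long annuli in $\Sigma$; a leaf may
close up into a torus. The condition $T\cdot T=0$ is necessary for such a
foliation of class $C^1$, since an oriented flat plane bundle over a torus
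has Euler number zero \cite{Mil}.

\begin{theorem}\label{main}
Let $T\subset(M^4,J)$ be an embedded PH-torus with $T\cdot T=0$, let $\gamma$
be a primitive cycle, and let $1\le r<\infty$.

{\rm(a)} If $r\le m(\gamma)$, there is a $C^r$ foliation by
$\gamma$-cylinders with linear monodromy. More precisely, a neighborhood of
$T$ has $C^r$ coordinates $(\vp,w)\in\C\times\R^2$ with the gluing rule
\begin{equation}\label{glue}
(\vp+2\pi,w)\simeq(\vp,w),\qquad(\vp+\nu,w)\simeq(\vp,Lw),
\end{equation}
where $L\in GL_2(\R)$ and $\|L\|<1$, such that $T=\{w=0\}$ and all the
surfaces $\{w=\mathrm{const}\}$ are pseudoholomorphic.

{\rm(b)} If $m(\gamma)=1$, there is a $C^r$ foliation by $\gamma$-cylinders.
\end{theorem}

\begin{cor}\label{all}
Let $T$ be as above. For every primitive cycle $\gamma$ there is a $C^2$
foliation by $\gamma$-cylinders. For some primitive cycle $\gamma$ there is a
$C^r$ foliation by $\gamma$-cylinders for every finite $r$.
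\end{cor}

\begin{proof}
The first claim follows from (a) if $m(\gamma)\ge2$, and from (b) otherwise.
For the second we need a cycle of order $\infty$ or $1$. If
$\beta\not\equiv0$, any cycle will do. Otherwise consider the holonomy
$\Lambda\to U(1)$ of $N$. Either one of the two generators has infinite
order, or the image is finite cyclic. In the latter case the kernel contains
a primitive vector.
\end{proof}

\begin{rk}
The coordinate $\vp$ in (a) is that of the initial chart. Its fibers can be
chosen to be PH-disks (\cite{K1}, \S1.4), and then both coordinate foliations
are pseudoholomorphic. A description of this kind is given in theorem 17 of
\cite{K1}, under the assumption that a foliation exists and has holomorphic
monodromy with a Diophantine multiplier.
\end{rk}

We prove (a) in \S\S\ref{formal}--\ref{exact}, and (b) in \S\ref{center}.
Throughout, $\eta$ is a smooth radial function on $\C$ with compact support,
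equal to $1$ on the unit disk.

\subsection{An approximate foliation}\label{formal}

Let $r\le m(\gamma)$. Take $k$ large, depending on $r$, and put $L=L_k$ and
$P_1=\Phi_k$. Call a function on $\Sigma\times\R^2$ {\it equivariant\/} if
$G(\vp+\nu,w)=G(\vp,Lw)$.

\begin{lem}\label{approx}
There are smooth equivariant functions $P_2,\dots,P_r$, with $P_j$ a
homogeneous polynomial of degree $j$ in $w$, such that $P=P_1+\dots+P_r$
solves \eqref{eq} up to terms of order $r+1$ in $w$.
\end{lem}

\begin{proof}
In degree $j$ we must solve $DP_j=G_j$, where $G_j$ is equivariant and is
determined by $P_1,\dots,P_{j-1}$. Let $k'$ be an integer nearest to
$jk-(j-1)\vk$. Then $|j\sigma_k-(k'-\vk)|\le\frac12+O(1/k)$. By equivariance
and \eqref{mult}, the coefficients of $G_j$ lie in $E_{k'}Y^0_{3/4}$. Lemma
\ref{floq} gives a solution $\Psi$ of $D\Psi=G_j$, homogeneous of degree $j$,
with coefficients in $E_{k'}Y^1_{3/4}$. It is smooth by ellipticity.

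The failure of equivariance lies in the kernel of $D$:
$$
\Psi(\vp+\nu,w)-\Psi(\vp,Lw)=\Phi_{k'}(\vp,\omega(w)),
$$
where $\omega:\R^2\to\R^2$ is a homogeneous polynomial of degree $j$. The
function $P_j=\Psi+\Phi_{k'}(\vp,\xi(w))$ is equivariant if
$$
\xi\circ L_k-L_{k'}\circ\xi=\omega.
$$
This equation has a homogeneous polynomial solution $\xi$ if no eigenvalue of
$L_{k'}$ is a product of $j$ eigenvalues of $L_k$. We compare absolute
values. By \eqref{mult} it is enough to show that
$$
j\sigma_k-\sigma_{k'}=\bigl(jk-(j-1)\vk-k'\bigr)
+2W\Bigl(\frac jk-\frac1{k'}\Bigr)
$$
is at least $c/k$ in absolute value, with $c>0$ independent of $k$.

If $(j-1)\vk\notin\Z$, the first term is bounded away from zero and the
second tends to zero. If $(j-1)\vk\in\Z$, then $1\le j-1<m(\gamma)$ forces
$\beta\not\equiv0$, so $W>0$. In this case the first term vanishes and the
second is $2W(j-1/j)/k+O(k^{-2})$.
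\end{proof}

\subsection{Correction to an exact foliation}\label{exact}

Choose $\delta\in\Z-\vk+\frac12$ with
$r\sigma_k+1\le\delta\le(r+1)\sigma_k-1$. For large $k$ this is possible,
$D:X^{r+1}_\delta\to X^r_\delta$ is an isomorphism, and
\begin{equation}\label{gap}
\|L^{-1}\|^r<e^{\delta\tau}<\|L\|^{-(r+1)}.
\end{equation}
We now fix $k$.

Put $\zeta=P_1(\vp,w)$. The map $(\vp,w)\mapsto(\vp,\zeta)$ identifies the
quotient by \eqref{glue} with $T\times\C$. So equivariant functions are just
functions of $(\vp,\zeta)\in T\times\C$. In particular, by lemma
\ref{approx},
$$
Q(\vp,P,P_\vp)-DP={\cal E}(\vp,\zeta),\qquad{\cal E}=O(|\zeta|^{r+1}),
$$
with ${\cal E}$ smooth on $T\times\C$.

Write $P^\ve=P(\vp,\ve w)$ and $Q[u]=Q(\vp,u,u_\vp)$. We look for a solution
$u=P^\ve+\ve v$. Consider the equation
\begin{equation}\label{cut}
Dv=\frac{\eta(\zeta)}\ve\Bigl({\cal E}(\vp,\ve\zeta)
+Q[P^\ve+\ve v]-Q[P^\ve]\Bigr)
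\end{equation}
on the whole of $\Sigma$. Where $|\zeta|\le1$ it is equivalent to \eqref{eq}.

First let $w$ lie in the annulus $K=\{1<|w|<R\}$, where $R>\|L^{-1}\|$. This
annulus meets every nonzero orbit of $L$. For $w\in\bar K$ the function
$\eta(\zeta)$ is supported in a fixed half-cylinder $t\ge t_0$. By Taylor's
formula the right-hand side of \eqref{cut} is a finite sum of terms
$$
\ve\,\eta(\zeta)\,H(\ve,\vp,\zeta,v,v_\vp)\,y.
$$
Here $H$ is smooth and $\Lambda$-periodic, and $y$ is either one of
$v,\bar v,v_\vp,\overline{v_\vp}$ or a monomial of degree $r+1$ in
$\zeta,\bar\zeta$.

For $v\in X^{r+1}_\delta$, the functions $\zeta,v,v_\vp$ are uniformly
bounded in $C^{r,1/2}$ on the half-cylinder. Each $y$ has finite
$X^r_\delta$ norm there, by the right inequality in \eqref{gap}. Composition
with a smooth function is a smooth operation on H\"older spaces. So the
right-hand side of \eqref{cut} is $\ve\,{\cal G}(\ve,w,v)$, where ${\cal G}$
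is a smooth map to $X^r_\delta$ whose derivatives are bounded on bounded
sets. For small $\ve$ the map $v\mapsto\ve D^{-1}{\cal G}(\ve,w,v)$ is a
contraction of the unit ball of $X^{r+1}_\delta$. Its unique fixed point
$v_w$ depends smoothly on $w\in\bar K$. We fix such an $\ve$.

Suppose that $w$ and $L^nw$ both lie in $K$, with $n\ge0$. Then
$v_w(\vp+n\nu)$ solves \eqref{cut} with parameter $L^nw$, and its norm is at
most $e^{-n\delta\tau}\le1$. By uniqueness it equals $v_{L^nw}(\vp)$. So
$v(\vp,w)=v_w(\vp)$ extends to an equivariant solution of \eqref{cut} on
$\Sigma\times(\R^2\setminus0)$, of class at least $C^r$.

Let $\vp$ stay in a compact set and let $w\to0$. Then
$v(\vp,w)=v(\vp+n\nu,L^{-n}w)$, where $L^{-n}w\in K$ and $n\to\infty$. So all
derivatives of $v$ in $(\vp,w)$ of order at most $r$ are
$$
O\bigl(\|L^{-1}\|^{rn}e^{-n\delta\tau}\bigr).
$$
They tend to zero by the left inequality in \eqref{gap}. Hence $v$ extends to
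$w=0$ as a $C^r$ function with zero $r$-jet there.

The function $U=P^\ve+\ve v$ is equivariant and of class $C^r$. It solves
\eqref{eq} for $|\zeta|\le1$. At $w=0$ it vanishes, and its differential in
$w$ is the isomorphism $\ve P_1(\vp,\cdot)$. So
$(\vp,w)\mapsto(\vp,U(\vp,w))$ induces a $C^r$ diffeomorphism from a
neighborhood of $\{w=0\}$ in the quotient \eqref{glue} onto a neighborhood of
$T$. This proves theorem \ref{main}(a).\hfill$\square$

\subsection{The case of order one}\label{center}

Let $\beta\equiv0$ and $\vk\in\Z$. Then $E=E_\vk$ has absolute value $1$.
Substitute $u=\ve Ef$ in \eqref{eq} and cut off the right-hand side:
\begin{equation}\label{cm}
f_\bvp=G[f]:=\eta(f)\,\eta(f_\vp)\,(\ve E)^{-1}Q[\ve Ef].
\end{equation}
The function $G(\vp,f,f_\vp)$ and its derivatives up to any fixed order are
uniformly $O(\ve)$. The equation is invariant under
$f(\vp)\mapsto E(\nu)f(\vp+\nu)$. So is the convex set
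$$
{\cal B}=\{f:\ \|f_\vp\|_{Y^r_0}+\|f_\bvp\|_{Y^r_0}\le1\}.
$$

Fix $\delta>0$ with $(r+1)\delta<1$. The set ${\cal B}$ is closed in
$Y^{r+1}_\delta$. By lemma \ref{dbar}(ii), a function $f\in{\cal B}$ solves
\eqref{cm} with $f(0)=w$ if and only if
$$
f=w+{\cal T}G[f].
$$
For $f\in{\cal B}$, the function $G$ and its derivatives, evaluated on $f$,
are $O(\ve)$ in $Y^r_0$. So for small $\ve$ the right-hand side maps
${\cal B}$ to itself and is a contraction in the norm of $Y^{r+1}_\delta$.
Let $f(\cdot,w)$ be its fixed point. Then $f(\cdot,0)=0$.

Consider the iterates $f_0=w$, $f_{n+1}=w+{\cal T}G[f_n]$. We claim that
$$
\|\p_w^j(f_n-w)\|_{Y^{r+1}_{j\delta}}\le C\ve\le1,\qquad1\le j\le r+1,
$$
uniformly in $n$ and $w$. Assume the bound $1$ for $f_n$. By the chain rule,
$\p^j_wG[f_n]$ is a sum of products of a derivative of $G$ with
$w$-derivatives of $f_n$ and $\p_\vp f_n$ of total order $j$. So it is
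$O(\ve)$ in $Y^r_{j\delta}$. Since $j\delta<1$, we can differentiate under the
integral defining ${\cal T}$ and apply lemma \ref{dbar}(ii). This gives the
claim for $f_{n+1}$.

By the Arzel\`a--Ascoli theorem $f$ is $C^r$ in $(\vp,w)$. On the band
$|t|\le2\tau$ we have $\p_wf=\mathrm{id}+O(\ve)$. So the graphs of the
functions $\ve Ef(\cdot,w)$ foliate the product of this band with $\C$. By
uniqueness in ${\cal B}$, the family of graphs is invariant under the shift
by $\nu$. Hence it defines a $C^r$ foliation of $T\times\C$ with trivial
monodromy along $\gamma$ and with $T$ as a leaf. Near $T$ the cutoff factors
equal $1$, so there the leaves are pseudoholomorphic. This proves theorem
\ref{main}(b).\hfill$\square$

\section{Obstructions to higher smoothness}

Any smooth function $F(\vp,z)$ on $T\times\C$ with $F(\vp,0)=0$ defines an
almost complex structure by
$T^{0,1}=\langle\p_{\bar z},\,\p_\bvp+F\p_z\rangle$. Its PH-graphs are the
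solutions of $u_\bvp=F(\vp,u)$, and it is integrable if $F_{\bar z}=0$. Our
examples have this form, with $\beta\equiv0$.

Given a $C^r$ foliation by $\gamma$-cylinders, let $z=U(\vp,w)$ be the leaf
through $(0,w)$. It is defined over any compact part of $\Sigma$ when $w$ is
small, and $U(\vp+\nu,w)=U(\vp,h(w))$, where $h$ is the monodromy. Let $P_j$,
$j\le r$, be the homogeneous terms of the Taylor expansion of $U$ in $w$.
They satisfy the equations obtained by expanding \eqref{eq}, at first in the
sense of distributions, and so they are smooth.

\begin{lem}\label{lin}
If $\beta\equiv0$, then $P_1=wE_k$ for some $k\in\Z$, and $dh(0)$ is
multiplication by $\lambda=E_k(\nu)$.
\end{lem}

\begin{proof}
The functions $P_1(\cdot,w)$ form a shift-invariant real plane of solutions
of $Du=0$. Its nonzero elements vanish nowhere. Every solution is a Laurent
series $\sum c_kE_k$. On our plane the shift satisfies a real quadratic
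equation, so only those $k$ occur for which $E_k(\nu)$ is a root. The numbers
$|E_k(\nu)|$ are distinct. If two indices occur, both roots are therefore
real, and the plane is spanned by some $c_1E_{k_1}$ and $c_2E_{k_2}$. But the
ratio of these functions winds around zero, so it is real somewhere. Then a
nonzero element of the plane has a zero, a contradiction.
\end{proof}

\subsection{Cycles of finite order}

The obstruction in the next example is Ueda's class \cite{U}.

\begin{theorem}\label{finite}
Let $1\le m<\infty$, $\nu=2\pi i$, and consider the complex structure with
$$
F=\frac i{2m}\,z+e^{-is}z^{m+1}.
$$
Then $m(\gamma)=m$, and there is no $C^{m+1}$ foliation by $\gamma$-cylinders
whose monodromy is linear in a $C^{m+1}$ transversal coordinate. If $m\ge2$,
there is no $C^{m+1}$ foliation by $\gamma$-cylinders at all.
\end{theorem}

\begin{proof}
Here $\vk=1/m$. Suppose that a $C^{m+1}$ foliation exists. If $m\ge2$, then
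$|\lambda|\ne1$. So $\lambda,\bar\lambda$ have no resonances, and a
polynomial change of $w$ makes the $(m+1)$-jet of $h$ linear. For $m=1$ we
assume that $h$ is linear. In both cases, after changing the parameter,
$P_1=wE_k$ and $P_{m+1}(\vp+\nu,w)=P_{m+1}(\vp,\lambda w)$. Hence
$|P_{m+1}(\vp,1)|\le C|E_k|^{m+1}$ on $\Sigma$. Also
$$
DP_{m+1}(\cdot,1)=e^{-is}E_k^{m+1}=E_{k'},\qquad k'=(m+1)k-1.
$$
So $f=P_{m+1}(\cdot,1)/E_{k'}$ is bounded on $\Sigma$ and satisfies
$f_\bvp=1$. This is impossible, because then
$\frac d{dt}\langle f\rangle_t=-2i$.
\end{proof}

Thus the range $r\le m(\gamma)$ in theorem \ref{main}(a) is sharp for every
finite order. The case $m=2$ shows that $C^2$ cannot be replaced by $C^3$ in
corollary \ref{all}.

\subsection{Failure of infinite smoothness}

The next result resembles van Strien's example for center manifolds
\cite{vS}, although the mechanism is different. In it we allow
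nonprimitive cycles.

\begin{theorem}\label{infty}
Let $J_0$ be the complex structure of a degree zero line bundle over an
elliptic curve $T$. Near $T$ there are almost complex structures $J$,
arbitrarily $C^\infty$-close to $J_0$ and equal to $J_0$ at the points of
$T$, which have no $C^\infty$ foliation by $\gamma$-cylinders for any cycle
$\gamma\ne0$.
\end{theorem}

By Arnold's theorem this applies to every curve considered in Kruglikov's
question.

\begin{proof}
The structure $J_0$ is given by $F=\alpha_0z$. Choose $\alpha$ close to
$\alpha_0$ so that $\Imm(\alpha\bar\gamma)/\pi$ is irrational for all nonzero
$\gamma\in\Lambda$. For large $n$ put
$$
B_n=\{|\vp|<4^{-n},\ |z-2^{-n}|<4^{-n}\}\subset T\times\C.
$$
Let $g_n$ be a smooth function, positive on $B_n$ and zero elsewhere. If the
numbers $\ve_n>0$ decrease fast enough, $g=\sum\ve_ng_n$ is smooth, flat
along $T$ and arbitrarily small. Define $J$ by $F=\alpha z+g$.

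Suppose that there is a smooth foliation by $\gamma$-cylinders. Rescale $\vp$
so that $\gamma=2\pi$, and pass to a finite cover of $T$ on which $\gamma$ is
primitive. Now $\vk$ is irrational, $g$ is multiplied by a nonzero constant
$c$, and each $B_n$ is replaced by a fixed number of copies. We keep the name
$\Lambda$ for the rescaled original lattice.

\smallskip
{\it Step 1: the leaves are asymptotically linear.} In lemma \ref{lin} we
have $|\lambda|\ne1$. Replacing $\vp$ by $-\vp$ if necessary, we may assume
$|\lambda|<1$. By Sternberg's theorem \cite{St}, a smooth contraction germ
without resonances is smoothly linearizable. So we may take $h(w)=\lambda w$.
Then $U$ extends equivariantly to $\{|wE_k(\vp)|<\ve\}$ and parametrizes a
neighborhood of $T$. Each leaf other than $T$ is a graph over a half-cylinder
$H_w=\{t>t_w\}$.

Since $g$ is flat, $DP_j=0$ for all $j$. By equivariance
$|P_j|\le C|wE_k|^j$ on all of $\Sigma$. So $E_{k'}$ can occur in the Laurent
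series of $P_j$ only if $k'-\vk=j(k-\vk)$. For $j\ge2$ this is impossible.
Hence $U-wE_k$ is flat along $T$. On each leaf, the function $f=U/E_k-w$
therefore decays faster than any exponential as $t\to+\infty$. It satisfies
$$
f_\bvp=c\,g(\vp,U)/E_k.
$$

{\it Step 2: choice of a leaf.} The leaves other than $T$ are parametrized by
the torus $\C^*/\lambda^\Z$, which carries the finite measure $|w|^{-2}dA$.
Let $S_n$ be the set of leaves that meet $B_n$. For large $n$ it is open and
nonempty. On each copy of $B_n$, a fixed branch of $w$ has absolute value
comparable to $2^{-n}$ and oscillation $O(4^{-n})$. So $S_n$ has measure
$O(4^{-n})$. By the Borel--Cantelli lemma, almost every leaf meets only
finitely many of the sets $B_n$. Fix a large $n$ and take such a leaf in
$S_n$. On it $U\to0$, so $g(\vp,U)=0$ for large $t$.

\smallskip
{\it Step 3: contradiction.} Take disjoint closed disks of equal radius in
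$\Sigma$ around the points of $\Lambda$, so small that $\arg E_k$ varies by
less than $\pi/2$ on each. We may assume that $\ve$ was chosen so that our
neighborhood meets the support of $g$ only over these disks. Then $f$ is
holomorphic on their complement in $H_w$, which is connected.

For large $t$, $f$ is a holomorphic function of $e^{i\vp}$ that vanishes to
infinite order at the origin, so it is zero. Hence $f=0$ on the whole
complement of the disks. Let $\Delta$ be a disk over which the leaf meets
$B_n$. Since $n$ is large, $\Delta\subset H_w$. By Stokes' formula
$$
0=\int_\Delta f_\bvp\,dA=c\int_\Delta\frac{g(\vp,U)}{E_k}\,dA.
$$
But $g(\vp,U)$ is nonnegative and not identically zero on $\Delta$, and the
values of $1/E_k$ there lie in an acute sector. So the last integral is not
zero.
\end{proof}

Theorem \ref{infty} concerns cylinders, and its structures are not real
analytic. We leave two cases undecided.

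\medskip
{\bf Question:} Is a PH-torus with $T\cdot T=0$ always a leaf of a $C^\infty$
PH-foliation, if the other leaves may be simply connected? For real analytic
$J$, is there an analytic foliation by cylinders under a suitable Diophantine
condition on the matrices $L_k$?

\begin{thebibliography}{LTV}
\footnotesize

\bibitem[A1]{A1} V.\,I. Arnold, {\it Geometrical methods in the theory of
ordinary differential equations}, 2nd ed., Springer (1988).

\bibitem[A2]{A2} V.\,I. Arnold (ed.), {\it Arnold's problems}, Springer and
Phasis (2004).

\bibitem[CFL]{CFL} X. Cabr\'e, E. Fontich, R. de la Llave, {\it The
parameterization method for invariant manifolds I}, Indiana Univ. Math. J.
{\bf52} (2003), 283--328.

\bibitem[Gr]{Gr} H. Grauert, {\it \"Uber Modifikationen und exzeptionelle
analytische Mengen}, Math. Ann. {\bf146} (1962), 331--368.

\bibitem[K1]{K1} B. Kruglikov, {\it Nijenhuis tensors in pseudoholomorphic
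curves neighborhoods}, arXiv:math/0105130.

\bibitem[K2]{K2} B. Kruglikov, {\it Tangent and normal bundles in almost
complex geometry}, Differential Geom. Appl. {\bf25} (2007), 399--418;
arXiv:math/0304165.

\bibitem[K3]{K3} B. Kruglikov, {\it Nijenhuis tensors and obstructions for
pseudoholomorphic mapping constructions}, arXiv:dg-ga/9611004.

\bibitem[LTT]{LTT} F. Loray, O. Thom, F. Touzet, {\it Two-dimensional
neighborhoods of elliptic curves: formal classification and foliations},
Mosc. Math. J. {\bf19} (2019), 357--392.

\bibitem[LTV]{LTV} F. Loray, F. Touzet, S.\,M. Voronin, {\it Two dimensional
neighborhoods of elliptic curves: analytic classification in the torsion
case}, Publ. Math. IH\'ES {\bf136} (2022), 149--224.

\bibitem[Mie]{Mie} A. Mielke, {\it Reduction of quasilinear elliptic
equations in cylindrical domains with applications}, Math. Methods Appl. Sci.
{\bf10} (1988), 51--66.

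\bibitem[Mil]{Mil} J. Milnor, {\it On the existence of a connection with
curvature zero}, Comment. Math. Helv. {\bf32} (1958), 215--223.

\bibitem[Mis]{Mis} M.\,B. Mishustin, {\it On foliations in neighborhoods of
elliptic curves}, Arnold Math. J. {\bf2} (2016).

\bibitem[Mo]{Mo} J. Moser, {\it On the persistence of pseudo-holomorphic
curves on an almost complex torus}, Invent. Math. {\bf119} (1995), 401--442.

\bibitem[St]{St} S. Sternberg, {\it Local contractions and a theorem of
Poincar\'e}, Amer. J. Math. {\bf79} (1957), 809--824.

\bibitem[Ta]{Ta} I.\,A. Taimanov, {\it Two-dimensional Dirac operator and
surface theory}, arXiv:math/0512543.

\bibitem[To]{To} J. Tonejc, {\it Normal forms for almost complex structures},
Internat. J. Math. {\bf19} (2008), 303--321.

\bibitem[U]{U} T. Ueda, {\it On the neighborhood of a compact complex curve
with topologically trivial normal bundle}, J. Math. Kyoto Univ. {\bf22}
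(1983), 583--607.

\bibitem[vS]{vS} S. van Strien, {\it Center manifolds are not $C^\infty$},
Math. Z. {\bf166} (1979), 143--145.

\end{thebibliography}

\end{document}
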